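# The unbounded Kasparov product without weak anticommutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brain, Mesland and van Suijlekom proved that $S\otimes1+1\otimes_\nabla T$ represents the Kasparov product when $\nabla$ is a connection on a Lipschitz module and $[\nabla,S]=0$. We show that the condition $[\nabla,S]=0$ can be deleted. It suffices that the resolvent of $S$ be differentiable, and $1\otimes_\nabla T$ need not be self-adjoint. We also extend the sum and product theorems of Lesch and Mesland from first-order to second-order anticommutators, with optimal constants. The proofs use a new criterion for the Kasparov product, in which an a priori estimate replaces the positivity conditions of Kucerovsky and van den Dungen.

## 1. Introduction

### 1.1 Setting

Let $A,B,C$ be $\mathbb Z/2$-graded C\*-algebras, with $A$ separable and $B,C$ $\sigma$-unital. Commutators are graded, $\gamma$ is the grading automorphism, and $\{x,y\}=xy+yx$. We write $\mathbb L$ and $\mathbb K$ for the adjointable and the compact operators.

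Fix unbounded Kasparov modules $(\mathcal A,X_B,S_X)$ and $(\mathcal B,Y_C,T_Y)$. Thus $X$ is countably generated and $S_X$ is odd, self-adjoint and regular. Each $a$ in the dense graded $*$-subalgebra $\mathcal A\subset A$ preserves $\operatorname{Dom}S_X$, with $[S_X,a]$ bounded and $a(S_X+i)^{-1}$ compact. The same holds for $Y$. Put
$$E=X\otimes_BY,\qquad S=S_X\otimes1,\qquad R_\lambda=(S+i\lambda)^{-1},\qquad L_\xi y=\xi\otimes y .$$
Let $I=\mathbb K(X)\otimes1\subset\mathbb L(E)$. It is the closed span of the operators $L_\xi L_\eta^*$.

Let $T$ be an odd, closed, densely defined symmetric operator on $E$. Let $\mathcal X_T$ be the span of the homogeneous $\xi\in X$ such that $L_\xi\operatorname{Dom}T_Y\subset\operatorname{Dom}T$ and
$$\nabla\xi:=TL_\xi-(-1)^{|\xi|}L_\xi T_Y$$
extends to an element of $\mathbb L(Y,E)$. We call $T$ a **connection operator** for $T_Y$ if

- $\mathcal X_T\cap\operatorname{Dom}S_X$ is dense in $X$, and
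- every $a\in\mathcal A$ preserves $\operatorname{Dom}T$, and $[T,a]$ is bounded.

The model is the closure of $1\otimes_\nabla T_Y$ for a Hermitian connection $\nabla$.

Taking adjoints shows that $L_\eta^*\operatorname{Dom}T^*\subset\operatorname{Dom}T_Y$ for $\eta\in\mathcal X_T$. So for homogeneous $\xi,\eta\in\mathcal X_T$, the operator $k=L_\xi L_\eta^*$ maps $\operatorname{Dom}T^*$ into $\operatorname{Dom}T$, and
$$\delta(k):=Tk-\gamma(k)T^*=(\nabla\xi)L_\eta^*-(-1)^{|k|}L_\xi(\nabla\eta)^*. \tag{1}$$
Let $I_T$ be the linear span of these $k$, and put $W=\operatorname{Dom}S\cap\operatorname{Dom}T$.

The problem is to decide when $S+T$ is self-adjoint and regular on $W$ and represents $[S_X]\otimes_B[T_Y]$.

### 1.2 Previous results

Building on Mesland [Me], Brain, Mesland and van Suijlekom [BMS, Theorem 2.35] proved this for Lipschitz cycles, whose definition includes $[\nabla,S_X]=0$. Kaad–Lesch [KL2] and Mesland–Rennie [MR] allow $\{S,T\}(S\pm i)^{-1}$ to be bounded.

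The strongest result of this kind that we know is due to Lesch and Mesland [LM, Theorems 2.6 and 7.4]. They assume that $T$ is self-adjoint and regular and that $S,T$ *weakly anticommute*. This means that, for large $|\lambda|$, $R_\lambda$ maps a core of $T$ into $\mathcal F=\operatorname{Dom}ST\cap\operatorname{Dom}TS$, and that
$$\langle\{S,T\}\psi,\{S,T\}\psi\rangle\le c\big(\langle\psi,\psi\rangle+\langle S\psi,S\psi\rangle+\langle T\psi,T\psi\rangle\big),\qquad\psi\in\mathcal F. \tag{LM}$$

There are also criteria for recognising a given cycle $(\mathcal A,E,D)$ as the product. Van den Dungen [vdD1, Theorem 3.3], improving on Kucerovsky [Ku], requires the connection condition, the inclusion $\operatorname{Dom}D\subset\operatorname{Dom}S$, and
$$\langle S\psi,D\psi\rangle+\langle D\psi,S\psi\rangle\ge-c\,\langle\psi,(1+D^2)^{1/2}\psi\rangle . \tag{P}$$

Local versions of the positivity condition for half-closed modules [KS, vdD1], and Kaad's modular cycles [Ka], extend the theory to other classes of cycles. We do not pursue those directions.

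### 1.3 New results

Let $\lambda>0$ and $\alpha,\beta\ge0$. We say that $(S,T)$ satisfies $\mathrm H_\lambda(\alpha,\beta)$ if, for both $R=R_\lambda$ and $R=R_{-\lambda}$, we have $R\operatorname{Dom}T^*\subset\operatorname{Dom}T$ and
$$\|TR\phi+R^*T^*\phi\|\le\alpha\|TR\phi\|+\beta\|\phi\|,\qquad\phi\in\operatorname{Dom}T^*. \tag{H}$$
Since $\gamma(R)=-R^*$, the operator on the left is the graded commutator $\delta(R)$. Formally it equals $R^*\{S,T\}R$. So (H) is a relative bound on $(S\mp i\lambda)^{-1}\{S,T\}$, whereas (LM) is a relative bound on $\{S,T\}$ itself.

**Theorem 1 (product).** *Let $T$ be a connection operator and let $\tau>0$. Assume one of the following.*

**(I)** *$T$ is regular, and $\mathrm H_\lambda(\alpha,\beta)$ holds for some $\lambda$, with $\alpha<1$ and $\alpha+\tau\beta<2$.*

**(II)** *There are $k_n\in I_T$ such that $k_n\to(S+i)^{-1}$ and $\delta(k_n)$ converges, both in norm.*

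*Then $S+\tau T$ is self-adjoint and regular on $W$, and $(\mathcal A,E,S+\tau T)$ is an unbounded Kasparov module representing $[S_X]\otimes_B[T_Y]$.*

Neither case assumes that $T$ is self-adjoint. Case (II) does not assume that $T$ is regular, and it applies to every $\tau$.

**Corollary 2.** *Theorem 2.35 of [BMS] remains true when the condition $[\nabla,S_X]=0$ is deleted from the definition of a Lipschitz cycle.*

Theorem 1 rests on the next two results.

**Theorem 3 (sums).** *Let $S$ be self-adjoint and regular, and let $T$ be symmetric and regular, on any Hilbert C\*-module. Suppose $\mathrm H_\lambda(\alpha,\beta)$ holds with $\alpha<1$. If $\tau>0$ and $\alpha+\tau\beta<2$, then $S+\tau T$ is self-adjoint and regular on $W$, and*
$$\|(S\pm i\lambda)\psi\|\le\frac{2+\alpha}{2-\alpha-\tau\beta}\,\|(S+\tau T\pm i\lambda)\psi\|,\qquad\psi\in W. \tag{2}$$

**Theorem 4 (recognition).** *Let $D$ be a self-adjoint regular connection operator with $\operatorname{Dom}D\subset\operatorname{Dom}S$. Suppose there is a constant $c$ such that*
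$$\|S\psi\|\le c\,\big(\|((1-t)S+tD)\psi\|+\|\psi\|\big),\qquad t\in[0,1],\ \psi\in\operatorname{Dom}D. \tag{E}$$
*Then $(\mathcal A,E,D)$ is an unbounded Kasparov module representing $[S_X]\otimes_B[T_Y]$.*

Section 5 shows that weak anticommutation implies (H) with $\alpha$ and $\beta$ arbitrarily small, and that (P) implies (E). Section 6 shows that neither implication can be reversed.

Section 6 also shows that the constants are optimal. Theorems 1(I) and 3 fail for every $\alpha>1$, and whenever $\alpha+\tau\beta\ge2$. We do not decide the boundary case $\alpha=1$, $\tau\beta<1$.

The use of localisation and of resolvent mollifiers follows Kaad and Lesch [KL1]. The proof of Theorem 4 applies Kasparov's construction of the product to a whole family of operators, in the spirit of adiabatic-limit proofs of index theorems.

## 2. Sums in Hilbert space

We repeatedly use the *continuity method*. Consider a norm-continuous family of bounded operators between two Banach spaces, indexed by an interval. If every member is bounded below and one is surjective, then all are surjective.

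If $\alpha<1$, it suffices to check (H) on a core of $T^*$. Indeed, (H) gives
$$(1-\alpha)\|TR\phi\|\le\lambda^{-1}\|T^*\phi\|+\beta\|\phi\|,$$
and $T$ is closed. This remark also holds in Hilbert modules.

We give $W$ the norm $\|\psi\|+\|S\psi\|+\|T\psi\|$, in which it is complete.

**Proposition 5.** *Let $S$ be self-adjoint, and let $T$ be closed, densely defined and symmetric, on a Hilbert space. Assume $\mathrm H_\lambda(\alpha,\beta)$ with $\alpha<1$. Put $R=R_\lambda$, $K=TR+R^*T^*$ and $U_\mu=(S+i\lambda)R_\mu$.*

1. *For $\mu\ge\lambda$, $U_\mu$ maps $\operatorname{Dom}T^*$ onto itself, $R_\mu\operatorname{Dom}T^*\subset\operatorname{Dom}T$, and $TR_\mu+R_\mu^*T^*=U_\mu^*KU_\mu$ on $\operatorname{Dom}T^*$.*
2. *If $\mathcal D$ is a core for $T$, then $R\mathcal D$ is dense in $W$.*
3. *If $\tau>0$ and $\alpha+\tau\beta<2$, then $S+\tau T+i\lambda$, with domain $W$, is surjective and satisfies (2).*

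*The same statements hold with $\lambda,\mu$ replaced by $-\lambda,-\mu$ in the operators.*

*Proof.* The last sentence follows by applying the rest to $(-S,-T)$.

Let $V=\operatorname{Dom}T^*$ with its graph norm. Let $Z=TR$ on its natural domain $(S+i\lambda)W$. Then $Z$ is closed and $V\subset\operatorname{Dom}Z$. Moreover $R:\operatorname{Dom}Z\to W$ is an isomorphism for the graph norms.

*Part 1.* For $\phi\in V$ put $\phi'=U_\mu^{-1}\phi=\phi+i(\mu-\lambda)R\phi$, which lies in $V$. We have $U_\mu^*=1+i(\mu-\lambda)R_\mu^*$ and $U_\mu^*R^*=R_\mu^*$. Therefore
$$Z\phi+R_\mu^*T^*\phi'=U_\mu^*Z\phi+U_\mu^*R^*T^*\phi=U_\mu^*K\phi. \tag{3}$$
Since $\|U_\mu\|\le1$, (H) gives
$$(1-\alpha)\|Z\phi\|\le\mu^{-1}\|T^*\phi'\|+\beta\|\phi\|. \tag{4}$$

Taking $\mu=\lambda$ shows that $R$ is bounded on $V$. So the operators $U_\mu^{-1}$ form a norm-continuous family on $V$. Each is bounded below on $V$, by (4) and the relations
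$$\|\phi\|\le\|\phi'\|,\qquad T^*\phi=T^*\phi'-i(\mu-\lambda)Z\phi.$$
As $U_\lambda=1$, the continuity method shows that each is onto $V$. Part 1 now follows from $R_\mu=RU_\mu$ and (3).

*Part 2.* Let $\phi_0\in\operatorname{Dom}Z$ and $\eta=R\phi_0\in W$. Put
$$\phi_\mu=i\mu R_\mu\phi_0=U_\mu(i\mu\eta)=i\mu\big(\eta-i(\mu-\lambda)R_\mu\eta\big).$$
By part 1, $\phi_\mu\in\operatorname{Dom}T$. Also $\|\phi_\mu\|\le\|\phi_0\|$, and $\phi_\mu\to\phi_0$ as $\mu\to\infty$. By (4),
$$(1-\alpha)\|Z\phi_\mu\|\le\|T\eta\|+\beta\|\phi_0\|.$$
Hence $\phi_\mu\to\phi_0$ weakly in the Hilbert space $\operatorname{Dom}Z$. Thus $\operatorname{Dom}T$ is a core for $Z$. Since $Z$ is bounded on $V$, every core for $T$ is a core for $Z$. This proves part 2.

*Part 3.* We have $(R^*T^*)^*=TR=Z$, so $Z^*$ is the closure of $R^*T^*$. Thus $V$ is a core for both $Z$ and $Z^*$. On $V$, (H) reads
$$\|(Z+Z^*)\phi\|\le\alpha\|Z\phi\|+\beta\|\phi\|. \tag{5}$$
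As $\alpha<1$, the graph norms of $Z$ and $Z^*$ are equivalent on $V$. Hence $\operatorname{Dom}Z=\operatorname{Dom}Z^*$, and (5) holds on this domain.

Let $f=(1+\tau Z)\phi$. Using (5) and $\tau\|Z\phi\|\le\|f\|+\|\phi\|$, we obtain
$$2\|\phi\|\|f\|\ge2\|\phi\|^2+\tau\langle\phi,(Z+Z^*)\phi\rangle\ge(2-\alpha-\tau\beta)\|\phi\|^2-\alpha\|\phi\|\|f\|.$$
Since $S+\tau T+i\lambda=(1+\tau Z)(S+i\lambda)$, this is (2). It follows that $1+\tau Z$ is bounded below for the graph norm of $Z$, and so has closed range.

Suppose $(1+\tau Z^*)\phi=0$ with $\|\phi\|=1$. Then $\phi\in\operatorname{Dom}Z$ and $\langle\phi,\tau Z\phi\rangle=-1$. So $\|\tau Z\phi\|\ge1$, and
$$\|\tau(Z+Z^*)\phi\|^2=\|\tau Z\phi-\phi\|^2=\|\tau Z\phi\|^2+3.$$
By (5), $\|\tau Z\phi\|\le\alpha\|\tau Z\phi\|+\tau\beta$, which forces $\tau\beta\ge1-\alpha$.

Hence $1+\tau Z$ is surjective for small $\tau>0$. By the continuity method it is surjective whenever $\alpha+\tau\beta<2$. ∎

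## 3. Sums in Hilbert modules

Let $E$ be a Hilbert $C$-module and $\omega$ a pure state of $C$. Let $E^\omega$ be the Hilbert space obtained from the form $\omega(\langle\cdot,\cdot\rangle)$, with canonical map $\iota_\omega:E\to E^\omega$. Then $\|\xi\|=\sup_\omega\|\iota_\omega\xi\|$.

The localisation $T^\omega$ of $T$ is the closure of $\iota_\omega\xi\mapsto\iota_\omega T\xi$. If $T$ is regular, then $(T^\omega)^*=(T^*)^\omega$ [KL1, Theorem 4.2].

**Lemma 6.**

1. *For each pure state $\omega$ there is a net $(e_j)$ in $C$ such that $\|\iota_\omega\xi\|=\lim_j\|\xi e_j\|$ for all $\xi\in E$.*
2. *(Pierrot [Pi].) A submodule $L\subset E$ is dense if $\iota_\omega L$ is dense in $E^\omega$ for every pure state $\omega$.*

*Proof.* By the excision theorem [AAP], there are positive elements $e_j$ of norm one with $\|e_jxe_j-\omega(x)e_j^2\|\to0$ for all $x\in C$. Taking $x=\langle\xi,\xi\rangle$ gives part 1.

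We include a proof of part 2 for convenience. Suppose $L$ is closed and $d=\operatorname{dist}(\xi,L)>0$ for some $\xi$. Let $(v_j)$ be an increasing approximate unit of $\mathbb K(L)\subset\mathbb K(E)$. The positive elements $x_j=\langle\xi,(1-v_j)\xi\rangle$ decrease, and $\|x_j\|\ge d^2$.

The function $\omega\mapsto\lim_j\omega(x_j)$ is affine and upper semicontinuous on the quasi-state space. By compactness its maximum is at least $d^2$. By Bauer's maximum principle, the maximum is attained at a pure state $\omega$. For this state, $v_j^\omega$ tends strongly to $1$ on the closure of $\iota_\omega L$, but not on $\iota_\omega\xi$. So $\iota_\omega L$ is not dense. ∎

**Proof of Theorem 3.** Apply (H) to $\phi e_j$ and use Lemma 6(1). This gives (H) for $(S^\omega,T^\omega)$ on $\iota_\omega\operatorname{Dom}T^*$, which is a core for $(T^\omega)^*$. Hence:

**(a)** Every pair $(S^\omega,T^\omega)$ satisfies $\mathrm H_\lambda(\alpha,\beta)$.

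Since $R_\lambda\operatorname{Dom}T\subset W$, Proposition 5(2) with $\mathcal D=\iota_\omega\operatorname{Dom}T$ gives:

**(b)** $W$ is dense in $E$, and $\iota_\omega W$ is dense in $\operatorname{Dom}S^\omega\cap\operatorname{Dom}T^\omega$ for every $\omega$.

The rest of the proof uses only (a), (b) and the fact that $T$ is closed and symmetric.

By Proposition 5(3), estimate (2) holds in each $E^\omega$, and hence in $E$. Therefore $S+\tau T\pm i\lambda:W\to E$ is bounded below and has closed range. By (b) and Proposition 5(3), this range has dense image in each $E^\omega$. By Lemma 6(2), the range is $E$.

A densely defined symmetric operator $P$ for which $P\pm i\lambda$ are surjective is self-adjoint and regular [La, Lemma 9.8]. This completes the proof. ∎

**Proposition 7.** *Assume (II) and let $\tau>0$. Then $S+\tau T$ is self-adjoint and regular on $W$. Moreover, there is $\mu\ge1$ such that*
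$$\|(S+i\mu)\psi\|\le2\|(S+\tau'T+i\mu)\psi\|,\qquad 0<\tau'\le\tau,\ \psi\in W.$$

*Proof.* Let $K=\lim\delta(k_n)$. Since $T$ is closed, $R_1\operatorname{Dom}T^*\subset\operatorname{Dom}T$, and $TR_1+R_1^*T^*=K$ on $\operatorname{Dom}T^*$. The sequence $-\gamma(k_n)$ gives the corresponding statement for $R_{-1}$. Everything below applies to both signs.

Fix a pure state $\omega$. For homogeneous $\xi\in\mathcal X_T$, the operator $L_\xi^\omega$ maps the domain of the self-adjoint operator $T_Y^\omega$ into $\operatorname{Dom}T^\omega$, with commutator $(\nabla\xi)^\omega$. So the derivation of (1) is valid in $E^\omega$, on the whole domain of $(T^\omega)^*$.

Passing to the limit, $(S^\omega,T^\omega)$ satisfies (H) with $\lambda=1$ and $\alpha=0$, and the commutator is $K^\omega$. Statement (b) follows as before.

By Proposition 5(1), the commutator at a parameter $\mu\ge1$ is the localisation of $U_\mu^*KU_\mu$, where $U_\mu=(S+i)R_\mu$. By (1), $K$ lies in the closed linear span of $I\,\mathbb L(E)+\mathbb L(E)\,I$.

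The contractions $U_\mu$ and $U_\mu^*$ come from operators on $X$ that tend strongly to $0$. Thus $\|U_\mu^*k\|+\|kU_\mu\|\to0$ for $k\in I$. It follows that
$$\|U_\mu^*KU_\mu\|\to0\qquad(\mu\to\infty).$$
For large $\mu$, all the localisations therefore satisfy $\mathrm H_\mu(0,1/\tau)$. This is (a), and the proof of Theorem 3 applies. ∎

## 4. Proof of Theorem 4

Put $\chi(x)=\frac2\pi\arctan x$ and $\chi_n(x)=\chi(x/n)$. The class of an unbounded Kasparov module is represented by $\chi$ of its operator. For $m\ge n$,
$$\chi_n(x)-\chi_m(x)=\frac1\pi\int_{n\le|\lambda|\le m}(x+i\lambda)^{-1}\,d\lambda .$$

Suppose $P,Q$ are self-adjoint and regular, $k$ is adjointable, $k\operatorname{Dom}Q\subset\operatorname{Dom}P$, and $h=Pk-kQ$ is adjointable. Then
$$(P-z)^{-1}k-k(Q-z)^{-1}=-(P-z)^{-1}h(Q-z)^{-1}. \tag{6}$$
Since $\chi_m(P)$ and $\chi_m(Q)$ tend strongly to $0$, it follows that
$$\chi_n(P)k-k\chi_n(Q)=-\frac1\pi\int_{|\lambda|\ge n}(P+i\lambda)^{-1}h(Q+i\lambda)^{-1}\,d\lambda. \tag{7}$$
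The integral converges in norm, and its norm is at most $\|h\|/n$.

A bounded module map with a densely defined adjoint is adjointable. This applies, for example, to $S(D+i)^{-1}$.

Throughout this section, put $G=\chi(D)$ and $R=(S+i)^{-1}$. Let $I_0$ be the span of the $L_\xi L_\eta^*$ with $\xi,\eta\in\mathcal X_D\cap\operatorname{Dom}S_X$. It is dense in $I$. Each $k\in I_0$ preserves $\operatorname{Dom}D$, has $[D,k]$ bounded, and satisfies $Sk\in I$.

### Step 1. $D$ is a cycle and $G$ is a connection

This step is standard; compare [Ku]. For $\xi\in\mathcal X_D$, the operator $(T_Y+i)L_\xi^*(D+i)^{-1}$ is adjointable. Since $b^*(T_Y+i)^{-1}$ is compact for $b\in B$, the operator $L_{\xi b}^*(D+i)^{-1}$ is compact. By density,
$$I\,(D+i)^{-1}\subset\mathbb K(E). \tag{8}$$

For $a\in A$ we have
$$a(D+i)^{-1}=aR\cdot(S+i)(D+i)^{-1}\in I\,\mathbb L(E).$$
So if $(u_j)$ is an approximate unit of $I$, the compact operators $u_ja(D+i)^{-1}$ converge in norm to $a(D+i)^{-1}$. Thus $(\mathcal A,E,D)$ is an unbounded Kasparov module.

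Apply (7) with $P=D$, $Q=(-1)^{|\xi|}T_Y$ and $k=L_\xi$, for homogeneous $\xi\in\mathcal X_D$. The right side becomes compact after right multiplication by $b\in B$. Since $[\chi(T_Y),b]$ is compact, density gives
$$GL_\xi-(-1)^{|\xi|}L_\xi\chi(T_Y)\in\mathbb K(Y,E)\quad\text{for all homogeneous }\xi\in X. \tag{9}$$
In particular, $[G,I]\subset\mathbb K(E)$.

### Step 2. The family $D_t$

Let $D_0=S$. For $0<t\le1$, let $D_t=(1-t)S+tD$ on $\operatorname{Dom}D$.

For $t>0$, (E) shows that $D_t\pm i$ is bounded and bounded below for the graph norm of $D$. By the continuity method, $D_t$ is self-adjoint and regular. For nonreal $z$ put $r_z(t)=(D_t-z)^{-1}$. Both $r_z(t)$ and $Sr_z(t)$ are norm continuous on $(0,1]$. By (E), they are uniformly bounded in $t$.

We check $*$-strong continuity at $t=0$. The operators
$$w_t=t(D-S)r_z(t)=1-(S-z)r_z(t)$$
are uniformly bounded. For $\zeta\in\operatorname{Dom}D$ we have $w_t^*\zeta=t\,r_{\bar z}(t)(D-S)\zeta\to0$. Hence $w_t^*\to0$ strongly.

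Consequently $(S-z)r_z(t)f\to f$ weakly in every localisation, for each $f\in E$. By Lemma 6(2), $(S-z)\operatorname{Dom}D$ is dense in $E$. For $\psi\in\operatorname{Dom}D$,
$$r_z(t)(S-z)\psi=\psi-t\,r_z(t)(D-S)\psi .$$
Therefore $r_z(t)\to r_z(0)$ and $Sr_z(t)\to Sr_z(0)$ strongly. The adjoints also converge strongly, since $r_z(t)^*=r_{\bar z}(t)$ and $w_t^*\to0$.

Let
$$\widetilde E=C([0,1],E),\qquad\mathcal L=\mathbb L(\widetilde E),\qquad\mathcal K=\mathbb K(\widetilde E)=C([0,1],\mathbb K(E)).$$
We regard operators on $E$ as constant families, and write $\equiv$ for equality modulo $\mathcal K$.

We have shown that $r_z$ and $Sr_z$ belong to $\mathcal L$. Strong continuity of the resolvents implies that $(f(D_t))_t\in\mathcal L$ for every bounded continuous $f$. Put
$$F=(\chi(D_t))_t,\qquad F^{(n)}=(\chi_n(D_t))_t,\qquad H^{(n)}=(\chi_n(tD))_t .$$
Then
$$F=F^{(n)}+\frac1\pi\int_1^n(r_{i\lambda}+r_{-i\lambda})\,d\lambda. \tag{10}$$

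Let $k\in I_0$ be homogeneous, and put $\varepsilon=(-1)^{|k|}$. Then
$$D_tk-k(\varepsilon tD)=(1-t)Sk+t[D,k] \tag{11}$$
is bounded uniformly in $t$. Apply (7) with $Q=\varepsilon tD$, first for $P=D_t$ and then for $P=tD$. As $n\to\infty$, this gives
$$\|F^{(n)}k-\varepsilon kH^{(n)}\|\to0,\qquad\|(F^{(n)}-H^{(n)})k\|\to0. \tag{12}$$
By density, (12) holds for all homogeneous $k\in I$.

### Step 3. An invariant right ideal

Let $\mathcal R$ be the closed right ideal of $\mathcal L$ generated by $I$ and $\mathcal K$. It is invariant under left multiplication by $A$ and, by (9), by $G$. We claim that
$$r_z\mathcal R\subset\mathcal R,\qquad F\mathcal R\subset\mathcal R. \tag{13}$$

First let $k=k_1k_2$ with $k_1,k_2\in I_0$ homogeneous. Put $\varepsilon=(-1)^{|k|}$ and $\rho_z=((\varepsilon tD-z)^{-1})_t$. We have $[D,k]=[D,k_1]k_2\pm k_1[D,k_2]$. By (8), both $k_2\rho_z(t)$ and $r_z(t)k_1$ are compact for $t>0$.

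Thus the family $t\,r_z[D,k]\rho_z$ is compact-valued and norm continuous on $(0,1]$. Its norm is $O(t)$, so it lies in $\mathcal K$. Now (6) and (11) give
$$r_zk\equiv k\rho_z-(1-t)(Sr_{\bar z})^*k\rho_z. \tag{14}$$
Both sides are norm continuous in $k$. Hence (14) holds for every homogeneous $k\in I$.

Next take $k=g(S)k'$, where $k'\in I$ is homogeneous and $g$ is continuous, even and supported in $[-m,m]$. Every $S^nk$ is a homogeneous element of $I$, and $(Sr_{\bar z})^*S^nk=r_zS^{n+1}k$. Iterating (14) yields
$$\operatorname{dist}(r_zk,\mathcal R)\le|\operatorname{Im}z|^{-n}\operatorname{dist}(r_zS^nk,\mathcal R)\le|\operatorname{Im}z|^{-n-1}m^n\|g\|_\infty\|k'\|.$$
So $r_zk\in\mathcal R$ when $|\operatorname{Im}z|>m$.

The map $z\mapsto r_zk+\mathcal R$ is holomorphic into the Banach space $\mathcal L/\mathcal R$. It therefore vanishes for all nonreal $z$. Such elements $k$ span a dense subspace of $I$, which proves the first inclusion in (13). The second follows from (10) and (12).

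### Step 4. Positivity

We claim that
$$k^*\{F,G\}k\ge0\quad\text{in }\mathcal L/\mathcal K,\qquad k\in I. \tag{15}$$
We have $\{H^{(n)},G\}=2\chi_n(tD)\chi(D)\ge0$. By (10) and (12), it therefore suffices to show that $k^*(r^*G+Gr)k\ge0$ modulo $\mathcal K$, for $r=r_{i\lambda}$ and every real $\lambda\ne0$.

Put $Q=r^*G(Sr)+(Sr)^*Gr\in\mathcal L$. Since $G$ preserves $\operatorname{Dom}D$, for $t>0$ we have
$$r^*G+Gr=r^*(GD_t+D_tG)r=2t\,r^*DGr+(1-t)Q\ \ge\ (1-t)Q.$$
At $t=0$ we have $r^*G+Gr=Q$. So it is enough to prove that $k^*Qk\equiv0$.

Put $w=(S+i)rk$ and $\Delta=R^*G+GR=[G,R]$. Then $k^*Qk=w^*\Delta w$, and $Rw=rk\in\mathcal R$ by (13). For $u\in I$, (9) gives
$$\Delta u=[G,Ru]-\gamma(R)[G,u]\equiv0.$$

Choose an even approximate unit $(u_j)$ of $I$ with $\|[u_j,R]\|\to0$. This is possible because $R$ is a multiplier of $I$. Using $[G,u_j]\equiv0$, we get
$$w^*\Delta w\equiv w^*\Delta(1-u_j)w\equiv\big((1-u_j)Rw\big)^*Gw+w^*G(1-u_j)Rw+w^*G[u_j,R]w .$$
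Since $Rw\in\mathcal R$, we have $(1-u_j)Rw\to0$ in $\mathcal L/\mathcal K$. All three terms on the right thus tend to $0$ in $\mathcal L/\mathcal K$. This proves (15).

### Step 5. The homotopy

We use Kasparov's technical theorem [Bl, §14.6] in the following form. Let $J,J'\subset\mathcal L$ be graded $\sigma$-unital C\*-subalgebras with $JJ'\subset\mathcal K$. Let $\Lambda\subset\mathcal L$ be a separable graded subspace with $[\Lambda,J]\subset J$. Then there is an even $M\in\mathcal L$, with $0\le M\le1$, such that $MJ$, $(1-M)J'$ and $[M,\Lambda]$ lie in $\mathcal K$.

Take $J=\mathcal R\cap\mathcal R^*$. It is $\sigma$-unital, because $\mathcal K$ is, and $J/\mathcal K$ is the hereditary subalgebra generated by the image of the $\sigma$-unital algebra $I$. By Step 3, $A$, $F$ and $G$ multiply $J$ into itself on both sides. Let $\Lambda$ be their linear span.

Put $\Theta=\{F,G\}$, with positive and negative parts $\Theta_\pm$. By (15), $x^*\Theta x\ge0$ modulo $\mathcal K$ for all $x\in\mathcal R$. Taking $x=\Theta_-j$ with $j\in J$ gives $j^*\Theta_-^3j\equiv0$. Hence $\Theta_-J\subset\mathcal K$.

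Put $F_0=\chi(S)$. The argument used for $\Delta$ also gives $\{F_0,G\}J\subset\mathcal K$. So we may take $J'=C^*(\Theta_-,\{F_0,G\})$.

Let $M$ be given by the technical theorem. Put $N=1-M$ and
$$P=M^{1/4}FM^{1/4}+N^{1/4}GN^{1/4}\equiv M^{1/2}F+N^{1/2}G.$$
This operator is odd and self-adjoint.

For $a\in A$ we have $ar_z=aR\cdot(S+i)r_z\in\mathcal R$. Hence $a(1-F^2)\in\mathcal R$. By (7), also $a[F,a']\in\mathcal R$ for $a'\in\mathcal A$. Taking adjoints and using the Leibniz rule gives $[F,aa']\in\mathcal R+\mathcal R^*$ for $a,a'\in\mathcal A$.

Now $M\mathcal R\subset\mathcal K$, and $M$ commutes with $A$ and $F$ modulo $\mathcal K$. So $M^2[F,aa']\equiv M[F,aa']M\equiv0$. We conclude that
$$M^{1/2}[F,a]\equiv0,\qquad aM(1-F^2)\equiv0,\qquad a\in A.$$

Let $\mathcal C$ be the graded commutant of $A$ in $\mathcal L/\mathcal K$, and let $\mathcal N\subset\mathcal C$ be the ideal of elements annihilated by $A$. Then $M$, $G$ and $M^{1/2}F$ belong to $\mathcal C$. In $\mathcal C/\mathcal N$ we have
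$$P^2=M+N+(MN)^{1/2}\Theta=1+(MN)^{1/2}\Theta_+\ \ge\ 1. \tag{16}$$
Let $\kappa(x)=\max(-1,\min(x,1))$. By (16), $\kappa(P)^2=1$ in $\mathcal C/\mathcal N$. So $(\widetilde E,\kappa(P))$ is a homotopy of Kasparov $(A,C)$-modules. It remains to identify its endpoints.

*At $t=1$.* Here $F(1)=G$, so $P(1)=(M(1)^{1/2}+N(1)^{1/2})G$ modulo compact operators. The first factor is at least $1$ and commutes with $G$ modulo compact operators. Thus $a(\kappa(P(1))-G)$ is compact for all $a\in A$. This endpoint has class $[D]$.

*At $t=0$.* Here $\Theta(0)=\{F_0,G\}$, so $N(0)\Theta(0)$ is compact. By (16), $(E,P(0))$ is itself a Kasparov module, and $a(\kappa(P(0))-P(0))$ is compact for all $a\in A$.

Since $M(0)I\subset\mathbb K(E)$, the operator $M(0)L_\xi$ is compact for every $\xi\in X$. Hence $(P(0)-G)L_\xi$ is compact, and $P(0)$ is a $\chi(T_Y)$-connection by (9). Finally,
$$\{F_0,P(0)\}=2M(0)^{1/2}F_0^2\ge0\quad\text{modulo }\mathbb K(E).$$
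These are the connection and positivity conditions of Connes and Skandalis [CS, Appendix A]. So this endpoint has class $[S_X]\otimes_B[T_Y]$. ∎

## 5. The product theorem

**Proof of Theorem 1.** By Theorem 3 or Proposition 7, $D=S+\tau T$ is self-adjoint and regular on $W$. The algebra $\mathcal A$ preserves $W$ and has bounded commutators with $D$.

For $\xi\in\mathcal X_T\cap\operatorname{Dom}S_X$, the operator $SL_\xi=L_{S_X\xi}$ is adjointable. So $D$ is a connection operator for $\tau T_Y$, and $[\tau T_Y]=[T_Y]$.

Finally, $(1-t)S+tD=S+t\tau T$. The estimates in Theorem 3 and Proposition 7 are uniform for $0<t\le1$, so (E) holds. Theorem 4 now applies. ∎

**Proof of Corollary 2.** After the deletion, the data of [BMS, Definition 2.31] include the following.

- A Lipschitz module $\mathcal E\subset X$, on which $\mathcal A$ acts by completely bounded adjointable operators.
- An operator $S_X$ on $\mathcal E$ whose resolvent lies in $\mathbb K_{\mathcal B}(\mathcal E)$, the cb-norm closure of the finite-rank operators.
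- A completely bounded connection $\nabla$, which is Hermitian as in the construction of $1\otimes_\nabla T_Y$ in [BMS].

Let $T$ be the closure of the symmetric operator $1\otimes_\nabla T_Y$ on $\mathcal E\otimes_{\mathcal B}\operatorname{Dom}T_Y$ [BMS, Lemma 2.29]. Its defining formula shows that $\mathcal E\subset\mathcal X_T$. In particular, $\mathcal X_T\cap\operatorname{Dom}S_X$ is dense.

Let $k\in\operatorname{End}^*_{\mathcal B}(\mathcal E)$. By the Leibniz rule, $[\nabla,k]$ is a module map, and its cb-norm is at most a constant times $\|k\|_{cb}$. It induces $[T,k\otimes1]$ on the algebraic tensor product. The Haagerup tensor product is functorial, and $\mathcal E\tilde\otimes_{\mathcal B}Y\cong E$ [BMS, Corollary 2.18]. Hence
$$\|k\otimes1\|+\|[T,k\otimes1]\|\le c\,\|k\|_{cb}.$$

Applied to $k\in\mathcal A$, this shows that $T$ is a connection operator. Applied to differences of finite-rank approximants of $(S_X+i)^{-1}$, it gives (II). Now use Theorem 1 with $\tau=1$. ∎

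**Weak anticommutation implies (H).** Let $\phi$ lie in the core that appears in the definition of weak anticommutation. Let $R=R_{\pm\lambda}$ with $\lambda\ge1$ large. Then $TR\phi+R^*T\phi=R^*\{S,T\}R\phi$. By (LM), the norm of this vector is at most
$$\sqrt c\,\lambda^{-1}\big(\|TR\phi\|+2\|\phi\|\big).$$
So $\mathrm H_\lambda(\sqrt c/\lambda,\,2\sqrt c/\lambda)$ holds for all large $\lambda$. The Lesch–Mesland theorems on self-adjointness and on the product are thus special cases of Theorems 3 and 1(I), with $\alpha$ and $\beta$ arbitrarily small.

**Condition (P) implies (E).** We have $ct(1+D^2)^{1/2}\le\frac12t^2(1+D^2)+\frac12c^2$. So (P) gives
$$\langle D_t\psi,D_t\psi\rangle+\tfrac12(1+c^2)\langle\psi,\psi\rangle\ge(1-t)^2\langle S\psi,S\psi\rangle+\tfrac12t^2\langle D\psi,D\psi\rangle .$$
For $t\le\frac12$, the first term on the right gives (E). For $t\ge\frac12$, use the second term and the closed graph theorem for the inclusion $\operatorname{Dom}D\subset\operatorname{Dom}S$.

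## 6. Examples and sharpness

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. We grade $\mathbb C^2$ by $\sigma_3$ and let the Clifford algebra $\mathbb C_1$ be generated by $\sigma_1$. In §§6.1–6.4 we take $\mathbb T=\mathbb R/2\pi\mathbb Z$ and
$$B=C(\mathbb T)\otimes\mathbb C_1,\qquad Y=L^2(\mathbb T,\mathbb C^2),\qquad T_Y=-i\sigma_2\partial_x .$$
In §§6.1–6.3, $A=\mathbb C$.

### 6.1 Families with varying domains

The KK-theoretic treatments of Dirac–Schrödinger operators in [KL2, vdD2] assume that the potential has constant domain. On the circle, Theorem 1 needs only a differentiable resolvent.

**Corollary 8.** *Let $s(x)$, $x\in\mathbb T$, be self-adjoint operators on a separable Hilbert space $\mathcal H$. Suppose $x\mapsto(s(x)+i)^{-1}$ is a norm-$C^1$ map into $\mathbb K(\mathcal H)$. Then $\partial_x+s$ is closed and Fredholm on $H^1(\mathbb T,\mathcal H)\cap\operatorname{Dom}s$. Its adjoint is $-\partial_x+s$ on the same domain. Its index is the pairing of $[s]\in K^1(\mathbb T)$ with $[T_Y]$.*

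*Proof.* Take $X=C(\mathbb T,\mathcal H)\otimes\mathbb C_1$, $S_X=s\sigma_1$, and $T=-i\sigma_2\partial_x$ on $H^1$. The $C^1$ sections lie in $\mathcal X_T$ and are preserved by $R=(S_X+i)^{-1}$. So $T$ is a connection operator.

Let $p_n\uparrow1$ be finite-rank projections on $\mathcal H$. Then $p_nRp_n\in I_T$, and $p_nRp_n\to R$ in the $C^1$ norm. This is (II). The two off-diagonal entries of $S+T$ are $s\pm\partial_x$, so Theorem 1 gives all the assertions. ∎

For example, let $s(x)=-d^2/dy^2$ on $[0,1]$, with boundary conditions $f(1)=0$ and $f(0)\cos x=f'(0)\sin x$. Its resolvent differs from the Dirichlet resolvent by a smooth multiple of a fixed rank-one operator. So Corollary 8 applies, although even the form domain of $s(x)$ varies.

### 6.2 A Lipschitz cycle that is not weakly anticommuting

In §6.1 take $\mathcal H=\ell^2(\mathbb N)$ and $s=\operatorname{diag}(s_n)$, with $s_n(x)=n^2(2+\sin nx)$ for $n\ge1$. Then $(s_n\pm i)^{-1}\to0$ in $C^1$. So Corollaries 2 and 8 apply.

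However, no bounded self-adjoint perturbation $T'$ of $T$ weakly anticommutes with $S$. If one did, then $\mathcal F$ would be dense in $W$ [LM, Theorem 2.6], and we would have
$$|\langle S\xi,T'\eta\rangle+\langle T'\xi,S\eta\rangle|\le c\|\xi\|\big(\|\eta\|+\|S\eta\|+\|T'\eta\|\big),\qquad\xi,\eta\in W.$$
Take the constant section $\eta=e_n\otimes(1,0)$ and $\xi=\cos(nx)\eta$. The left side is $\pi n^3+O(n^2)$, while the right side is $O(n^2)$.

### 6.3 A connection operator that is not self-adjoint

Let $X=C_0((0,\pi))\otimes\mathbb C_1$ and $S_X=(\cos x/\sin^2x)\,\sigma_1$. Let $T$ be the closure of $-i\sigma_2\partial_x$ on $C_c^\infty((0,\pi),\mathbb C^2)$. It is not self-adjoint.

The resolvent of $S_X$ and its derivative vanish at both endpoints. The resolvent is therefore a $C^1$ limit of compactly supported smooth functions, and (II) holds.

### 6.4 A product for which positivity fails

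Let $A=C(\mathbb T^2)$, with $\mathcal A$ the trigonometric polynomials. Let $X=C(\mathbb T,L^2(\mathbb T))\otimes\mathbb C_1$ and $S_X=-i\sigma_1\partial_y$. Fix $0<\epsilon<\frac14$. On the Fourier mode $e^{i(mx+ny)}$ we have $S=n\sigma_1$, and we define
$$T=m\sigma_2-2h(m,n)\sigma_1,\qquad h(m,n)=\operatorname{sgn}(n)\min(|n|,\epsilon|m|).$$
The function $h$ is Lipschitz, and it is bounded for each fixed $n$. So $T$ is a self-adjoint connection operator.

Since $\{S,T\}=-4nh$ and $|h|\le\epsilon|m|$, condition $\mathrm H_1(4\epsilon,0)$ holds. Hence $D=S+T$ satisfies (E) and represents the product.

On the modes with $m>0$ and $n=\lfloor\epsilon m\rfloor$, however, $\{S,D\}=-2n^2$ while $|D|=O(m)$. So (P) fails, and so does (LM), however small $\epsilon$ is.

### 6.5 The bound $\alpha+\tau\beta<2$ is optimal

Let $B=C=Y=\mathbb C_1$ and $T_Y=0$. Let $S_X=-i\sigma_1\partial_x$ be the cycle that generates $KK(C(\mathbb T),\mathbb C_1)\cong\mathbb Z$. Then $T=-S/\tau$ is a connection operator.

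For $0\le\alpha\le2$ and $R=R_{\pm1}$,
$$\|(TR+R^*T)\phi\|\le2\|TR\phi\|\le\alpha\|TR\phi\|+\frac{2-\alpha}{\tau}\|\phi\|.$$
So (H) holds with $\alpha+\tau\beta=2$. But $S+\tau T=0$ is not closed on $W$. For $\tau'>\tau$, the operator $S+\tau'T$ represents the negative of the product.

The same setting shows that the constant in (E) must be uniform in $t$. Replace $S_X$ by $(-i\partial_x)^{1/3}\sigma_1$, using the real cube root, and take $D=-S^3$. Then (E) holds for each fixed $t$, but $[D]=-[S_X]\ne[S_X]$.

### 6.6 The threshold $\alpha=1$ is optimal

Let $\frac12<p<1$. On $L^2(\mathbb R,\mathbb C^2)$, take $S=|x|^{-p}\sigma_1$, and $T=-i\sigma_2\partial_x$ with domain $H^1$. This fits §1.1 with
$$A=C_0(\mathbb R),\qquad B=C_0(\mathbb R)\otimes\mathbb C_1,\qquad X=C_0(\mathbb R\setminus\{0\})\otimes\mathbb C_1,\qquad T_Y=T.$$

The matrix function $R=R_{\pm1}$ is continuous, vanishes at $0$, and satisfies $|R'(x)|\le p|x|^{p-1}$. Since $p>\frac12$, it maps $H^1$ into $\{\eta\in H^1:\eta(0)=0\}$.

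We have $TR+R^*T=-i\sigma_2R'$, and $|R'\phi|\le p|R\phi|/|x|$ pointwise. Hardy's inequality gives
$$\|(TR+R^*T)\phi\|\le2p\,\|TR\phi\|.$$
Thus $\mathrm H_1(2p,0)$ holds, and $2p$ can be taken arbitrarily close to $1$.

Every $\eta\in W$ vanishes at $0$, because $|x|^{-p}$ is not locally square integrable. For $\tau>0$ and $v\in\mathbb C^2$, the function
$$x\mapsto\exp\Big(-\frac{x^{1-p}}{\tau(1-p)}\,\sigma_3\Big)v$$
solves $(S+\tau T)\psi=0$ on $x>0$. Multiply it by a compactly supported smooth cutoff equal to $1$ near $0$, and extend it by zero to $x<0$. The resulting function $\psi$ lies in the domain of $(S+\tau T)^*$.

Integration by parts gives
$$2\,\big|\operatorname{Im}\langle\psi,(S+\tau T)^*\psi\rangle\big|=\tau\,|\langle v,\sigma_2v\rangle|.$$
This is nonzero when $v$ is an eigenvector of $\sigma_2$. So $S+\tau T$ is not essentially self-adjoint on $W$ for any $\tau>0$.
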